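\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DmR}{\mathbb{D}\setminus\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bba}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\Ck}{\mathcal{C}}
\newcommand{\Qk}{\mathcal{Q}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Complex Bernoulli convolutions: a short proof]{A short proof of the absolute continuity of complex Bernoulli convolutions}
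\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shmerkin and Solomyak showed that supercritical complex Bernoulli convolutions have a density in some $L^q$, $q>1$, for all non-real parameters outside a set of Hausdorff dimension zero, and that the same is true for arbitrary distinct digits and positive weights. We give a short proof that uses only textbook facts. A direct estimate of mutual information replaces Hochman's inverse theorem for entropy, and the Erd\H{o}s--Kahane step is reduced to one linear recurrence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The \emph{Bernoulli convolution} $\nu_\lam$ is the law of $\sum_{n\ge0}\pm\lam^n$ with independent fair signs. For real $\lam\in(1/2,1)$, Erd\H{o}s \cite{Erdos39} found that it can be singular, Solomyak \cite{Solomyak95} proved that it is absolutely continuous for almost every $\lam$, and Shmerkin \cite{Shmerkin14}, building on work of Hochman \cite{Hochman14}, showed that the exceptions form a set of Hausdorff dimension zero.

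The series converges for every $\lam$ in the open unit disk $\D$. The support $A_\lam$ of $\nu_\lam$ has zero area if $\lam$ is real or if $|\lam|<2^{-1/2}$, so the natural place to look for a planar density is
\[
U=\{\lam\in\DmR:\ |\lam|>2^{-1/2}\}.
\]
Solomyak and Xu \cite{SolomyakXu03} exhibited singular parameters in $U$, and proved absolute continuity almost everywhere in a part of $U$. The whole region was treated by Shmerkin and Solomyak \cite{SS}. The purpose of this note is to give a simpler proof of their theorem.

\begin{mainthm}[{\cite{SS}}]\label{thm:BC}
For all $\lam\in U$ outside a set of Hausdorff dimension zero, $\nu_\lam$ has a density which belongs to $L^q$ for some $q=q(\lam)>1$. For these $\lam$, the set $A_\lam$ has positive area.
\end{mainthm}

We prove the general form of the result, with arbitrary digits and weights. Let $\Lambda$ be a set of $m\ge2$ symbols, and let $\PP_\Lambda$ be the set of strictly positive probability vectors on $\Lambda$. For $\bba\in\C^\Lambda$ and $p\in\PP_\Lambda$, let $(X_n)_{n\in\Z}$ be independent random digits with law $\sum_ip_i\delta_{a_i}$. We write $\nu_{\lam,\bba}^p$ for the law of $\sum_{n\ge0}\lam^nX_n$, and $A_{\lam,\bba}$ for its support. The similarity dimension is
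\[
s(\lam,p)=\frac{h(p)}{\log(1/|\lam|)},\qquad\text{where}\quad h(p)=-\sum_{i}p_i\log p_i .
\]

\begin{mainthm}[{\cite{SS}}]\label{thm:SSM}
Let $\bba\in\C^\Lambda$ have distinct entries. There is a set $E\subset\DmR$ with $\dim_HE=0$ and the following property. If $\lam\in\D\setminus(\R\cup E)$, $p\in\PP_\Lambda$ and $s(\lam,p)>2$, then $\nu_{\lam,\bba}^p$ has a density which belongs to $L^q$ for some $q>1$. Consequently, $A_{\lam,\bba}$ has positive area whenever $\lam\in\D\setminus(\R\cup E)$ and $m|\lam|^2>1$.
\end{mainthm}

\begin{rems}
\begin{enumerate}
\item Theorem \ref{thm:BC} is the case $\bba=(-1,1)$, $p=(\frac12,\frac12)$.
\item The set $E$ does not depend on $p$. The exponent, which is written $q(\lam)$ in \cite{SS}, necessarily does; see Section \ref{subsec:exponent}.
\item The theorem of \cite{SS} on convolutions of similar copies of a self-similar measure follows from the same argument; see Section \ref{subsec:conv}.
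\end{enumerate}
\end{rems}

We keep the plan of \cite{Shmerkin14,SS0,SS}, which is to split the series into two independent parts, one of full dimension and one with power Fourier decay. Here a measure $\eta$ has \emph{power Fourier decay} if its transform $\widehat\eta(\xi)=\int e^{2\pi i\Re(z\ov\xi)}\,d\eta(z)$ is $O(|\xi|^{-\gamma})$ for some $\gamma>0$. The decay is provided by the next statement.

\begin{mainthm}[{\cite{SS}}]\label{thm:decay}
For all $\lam\in\DmR$ outside a set of Hausdorff dimension zero, $\nu_{\lam,\bba}^p$ has power Fourier decay for every non-constant $\bba$ and every $p\in\PP_\Lambda$.
\end{mainthm}

The plan has three steps, and we prove each of them in full.

\emph{Fourier decay.} We use the counting method of Erd\H{o}s \cite{Erdos40} and Kahane \cite{Kahane71}. In \cite{SS}, the parameter is recovered from four consecutive terms of a sequence $\Re(\lam^nw)$ by solving a nonlinear system, and the derivatives of the solution are then estimated. We subtract two such sequences instead. The difference satisfies a linear recurrence, and there is nothing to solve (Lemma \ref{lem:code}).

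\emph{Full dimension.} This is the main simplification. The proof in \cite{SS} quotes Hochman's theorem in $\R^d$ \cite{Hochman15}, which rests on his multidimensional inverse theorem for entropy. We show directly that if the dimension is less than $2$, then the measure, blurred at scale $r$, is far in $L^1$ from all its translates by at least $r$. That this holds in \emph{every} direction follows in a few lines from $\lam\notin\R$. The inequalities of Pinsker and Fano then give a contradiction (Section \ref{subsec:entropy}). We need no repeated self-convolutions, central limit theorem, saturated subspaces or exact dimensionality.

\emph{The $L^q$ density.} Here \cite{SS} quotes \cite[Corollary 5.5]{SS0}. We use the ideas behind that result, namely submultiplicativity, differentiation at $q=1$ and interpolation. Working with the norm of a transfer operator makes submultiplicativity automatic (Section \ref{subsec:Lq}).

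There are now other routes to full dimension, all leading to much more general statements than the one we need. Kittle and Kogler \cite{KK25} reproved Hochman's theorem by variance summation, without an inverse theorem. The exact overlaps conjecture on the line was recently proved in \cite{OpenAI} and \cite{KK26}. The supplementary material to \cite{KK26}, which we know only from its description there, includes an eight-page proof of Hochman's theorem on the line and an extension of the exact overlaps theorem to the plane. As for integrability, the $L^q$ theory of Corso and Shmerkin \cite{CS24} gives explicit exponents (see \cite{Solomyak25}), and every absolutely continuous self-similar measure is now known to have a density in some $L^q$, $q>1$ \cite{KKLp}.

Our dimension argument borrows the following ideas. The comparison of entropy at two exponentially small scales is Hochman's \cite{Hochman14}. Entropy after Gaussian smoothing was used in this subject by Breuillard and Varj\'u \cite{BV20} and by Kittle \cite{Kittle}, who also relates its derivative to the $L^1$ norm of the gradient. The closest predecessors of our Lemma \ref{lem:info} are on the line: the non-saturation lemma of \cite[Lemma 13]{BV19}, the entropy gain from two-point measures in \cite{Varju19}, and their combination in \cite[Section 2]{OpenAI}, where distances between translates also appear. Pairs of independent points in a common cell are used in \cite{OpenAI,KK26}.

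\section{Power Fourier decay: Proof of Theorem \ref{thm:decay}}\label{sec:decay}

All our exceptional sets are estimated in the same way. If each $E_N$ is covered by $O(e^{uN})$ sets of diameter $O(e^{-vN})$, where $u,v>0$, then the definition of Hausdorff measure gives
\begin{equation}\label{eq:cover}
\dim_H\Bigl(\limsup_{N}E_N\Bigr)\le u/v .
\end{equation}
By countable stability of dimension, we may always restrict $\lam$ to a set
\[
\Omega_\tau=\{\lam:\ |\lam|\le1-2\tau,\ |\Im\lam|\ge\tau\},\qquad 0<\tau<1/3 .
\]

Write $\|x\|=\operatorname{dist}(x,\Z)$ and $\Phi(\lam,w)=\sum_{n\ge0}\|\Re(\lam^nw)\|^2$.

\begin{prop}\label{prop:EK}
The set of $\lam\in\DmR$ with $\liminf_{|w|\to\infty}\Phi(\lam,w)/\log|w|=0$ has Hausdorff dimension zero.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Say $a_1\ne a_2$. Since $1-\cos2\pi t\ge8\|t\|^2$, for real $t_j$ we have
$|\sum_jp_je^{2\pi it_j}|^2\le1-16p_1p_2\|t_1-t_2\|^2$. Hence
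\begin{equation}\label{eq:FT}
\bigl|\widehat{\nu_{\lam,\bba}^p}(\xi)\bigr|
=\prod_{n\ge0}\Bigl|\sum_jp_je^{2\pi i\Re(\lam^na_j\ov\xi)}\Bigr|
\le\exp\bigl(-8p_1p_2\,\Phi(\lam,(a_1-a_2)\ov\xi)\bigr),
\end{equation}
which is a power bound unless $\lam$ is in the set of Proposition \ref{prop:EK}.
\end{proof}

To prove the proposition, fix $\tau$ and an integer $M\ge(1+1/\tau)^4$. Cut $\R/\Z$ into $M$ equal half-open arcs, labelled $0,\dots,M-1$, with the arc labelled $0$ centred at $0$. The \emph{code} of $(\lam,w)\in\Omega_\tau\times\C$ is the sequence of labels of the arcs containing $\Re(\lam^nw)$, $n\ge0$.

\begin{lemma}\label{lem:code}
If $(\lam,w)$ and $(\lam',w')$ have the same code, then $y_n=\Re(\lam^nw)-\Re(\lam'^nw')$ satisfies $|y_n|<1/M$ for all $n\ge0$. If moreover $\Im\lam,\Im\lam'>0$, then $|\lam-\lam'|\,|w|\le\tau^{-2}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shift, $(\sigma y)_n=y_{n+1}$. The sequence $y$ is annihilated by
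\[
(1-\sigma/\lam)(1-\sigma/\ov\lam)(1-\sigma/\lam')(1-\sigma/\ov{\lam'}),
\]
so $|y_n|\le(M-1)\max_{1\le i\le4}|y_{n+i}|$. We have $|y_n|<1/M$ for large $n$, and we argue by downward induction. If the bound holds at $n+1,\dots,n+4$, then $|y_n|<1-1/M$. Equality of the codes gives $\|y_n\|<1/M$, and therefore $|y_n|<1/M$.

Now apply $(\sigma-\ov\lam)(\sigma-\lam')(\sigma-\ov{\lam'})$ to $y$. Only the term $\frac12\lam^nw$ survives, and at $n=0$ we get
\[
\tfrac12|w|\,|\lam-\ov\lam|\,|\lam-\lam'|\,|\lam-\ov{\lam'}|\le8/M\le1 .
\]
In the upper half of $\Omega_\tau$, both $|\lam-\ov\lam|$ and $|\lam-\ov{\lam'}|$ are at least $2\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:EK}]
As $\Phi(\ov\lam,\ov w)=\Phi(\lam,w)$, we work in the upper half of $\Omega_\tau$. Fix $\delta\in(0,1)$. Let $\Ck_{N}$ be the set of label sequences which vanish for $n\ge N$ and have at most $\delta N$ non-zero terms. Then
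\begin{equation}\label{eq:count}
\#\Ck_N\le\binom{N}{\lfloor\delta N\rfloor}M^{\delta N}\le(eM/\delta)^{\delta N}.
\end{equation}
Let $E_N$ be the set of $\lam$ such that the code of $(\lam,w)$ lies in $\Ck_N$ for some $w$ with $2M|w|\ge(1-2\tau)^{1-N}$. By Lemma \ref{lem:code}, $E_N$ is covered by $\#\Ck_N$ sets of diameter $O((1-2\tau)^N)$.

Suppose that $\Phi(\lam,w)=o(\log|w|)$ along a sequence $w\to\infty$. For each such $w$, let $N$ be the least integer with $2M|\lam^Nw|<1$; it is comparable to $\log|w|$. The code of $(\lam,w)$ vanishes for $n\ge N$ and has at most $4M^2\Phi(\lam,w)=o(N)$ non-zero terms. Thus $\lam\in E_N$ for infinitely many $N$. By \eqref{eq:cover}, these $\lam$ form a set of dimension at most $\delta\log(eM/\delta)/|\log(1-2\tau)|$. Let $\delta\to0$.
\end{proof}

\section{Absolute continuity: Proof of Theorem \ref{thm:SSM}}

\subsection{Exponential separation}

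Let $\Delta_n(\lam,\bba)$ be the minimum of $|\sum_{k=0}^{n-1}(a_{i_k}-a_{j_k})\lam^k|$ over distinct words $i,j\in\Lambda^n$. We call $(\lam,\bba)$ \emph{separated} if there is $L>0$ such that $\Delta_n(\lam,\bba)\ge e^{-Ln}$ for all large $n$. The following standard argument is essentially the one in \cite{SS}.

\begin{prop}\label{prop:sep}
If $\bba$ has distinct entries, then $(\lam,\bba)$ is separated for all $\lam\in\DmR$ outside a set of Hausdorff dimension zero.
\end{prop}

\begin{proof}
Let $\Qk_n$ be the set of non-zero polynomials of degree less than $n$ with coefficients of the form $a_i-a_j$, and put $d=\min_{i\ne j}|a_i-a_j|$. After division by a power of $z$, each $P\in\Qk_n$ has modulus at least $d$ at the origin and $O_{\bba,\tau}(1)$ on the circle $|z|=1-\tau/2$. By Jensen's formula, $P$ has at most $k=k(\bba,\tau)$ roots in $0<|z|\le1-\tau$, counted with multiplicity. Its other roots are at distance at least $\tau$ from $\Omega_\tau$.

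Fix $\eps\in(0,1)$. If $\lam\in\Omega_\tau$ is at distance at least $\eps^n$ from the roots of $P$, then factoring $P$ gives $|P(\lam)|\ge d\tau^n\eps^{kn}$. So if $(\lam,\bba)$ is not separated, then for infinitely many $n$ the point $\lam$ is within $\eps^n$ of one of at most $nm^{2n}$ roots. Apply \eqref{eq:cover} and let $\eps\to0$.
\end{proof}

\subsection{Full entropy}\label{subsec:entropy}

Fix $\lam,\bba,p$, and put $\rho=|\lam|$, $\chi=\log(1/\rho)$ and
\[
Z=\sum_{k\ge0}\lam^kX_k,\qquad Y_n=\sum_{k=1}^n\lam^{-k}X_{-k}.
\]
These variables are independent, and $Z+Y_n$ has the law of $\lam^{-n}Z$. Let $Q(y)$ be the half-open unit grid square containing $y$, and let $H$ denote Shannon entropy. Since $|Y_n|=O(\rho^{-n})$,
\begin{equation}\label{eq:trivial}
H(Q(Y_n))\le2\chi n+O(1).
\end{equation}
The next proposition is the special case of Hochman's theorem that we need.

\begin{prop}\label{prop:entropy}
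If $\lam\in\DmR$, $(\lam,\bba)$ is separated and $s(\lam,p)>2$, then $H(Q(Y_n))=2\chi n-o(n)$.
\end{prop}

We use the chain rule and the data processing inequality for mutual information $I(\cdot\,;\cdot)$, and Pinsker's inequality $\int f\log(f/g)\ge\frac12\|f-g\|_1^2$ for probability densities. These, and the other facts about entropy recalled below, can be found in \cite{CT}.

Let $G$ be an independent Gaussian in $\C=\R^2$ with mean zero and identity covariance. For $r>0$, let $f_r$ be the density of $Z+rG$, and let $F(r)=-\int f_r\log f_r$ be its differential entropy. The heat equation $\partial_rf_r=r\Delta f_r$ and integration by parts give de Bruijn's identity
\begin{equation}\label{eq:deBruijn}
F'(r)=r\int|\nabla f_r|^2/f_r .
\end{equation}
For a finite-valued variable $Y$ in $\C$, independent of $(Z,G)$, put
\[
I_r(Y)=I(Y;\,Y+Z+rG).
\]
This is the differential entropy of $Y+Z+rG$ minus $F(r)$. If $W$ is a function of $Y$, let $I_r(Y|W)$ be the average of $I_r$ over the conditional laws of $Y$ given $W$. We record three properties.

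\smallskip
(a) \emph{Both $I_r(Y)$ and $I_r(Y)-I_r(Y|W)$ are non-increasing in $r$, and the latter is at most $H(W)$.} Indeed, the difference is $I(W;Y+Z+rG)$ by the chain rule, and increasing $r$ amounts to adding independent noise.

\smallskip
(b) \emph{If $Y$ takes values in a square of side $t$, then $I_r(Y)\le t^2/r^2$.} Indeed, $I_r(Y)\le I(Y;Y+rG)\le\log(1+t^2/r^2)$, because Gaussians maximize entropy for a given variance.

\smallskip
(c) \emph{There is $\alpha\le2\chi$ such that $I_r(Y_n)\le\alpha n$ for all $r$ and $n$, and $I_r(Y_n)=\alpha n-o(n)$ for each fixed $r$.} To see this, note that $Y_n+Z+rG$ has the law of $\lam^{-n}(Z+\rho^nrG)$, so that $I_r(Y_n)=F(\rho^nr)-F(r)+2\chi n$. The numbers
\begin{equation}\label{eq:dj}
d_j=I_{\rho^j}(Y_1)=F(\rho^{j+1})-F(\rho^j)+2\chi,\qquad j\in\Z,
\end{equation}
are non-decreasing by (a), and at most $2\chi$ by \eqref{eq:deBruijn}. Put $\alpha=\lim_{j\to\infty}d_j$. Since $I_{\rho^j}(Y_n)=d_j+\dots+d_{j+n-1}$, the claim holds for $r=\rho^j$, and hence for all $r$ by (a).

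\smallskip
The key point is that, when $\alpha<2\chi$, adding $Z$ cannot hide the position of $Y$ at any scale.

\begin{lemma}\label{lem:info}
Suppose that $\lam\notin\R$ and $\alpha<2\chi$. There is $c>0$ such that, for all $r>0$ and all $Y$ as above,
\[
I_r(Y)\ge c\,\PP(|Y-Y'|\ge r),
\]
where $Y'$ is an independent copy of $Y$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
By (a), (b) and (c), $H(Q(Y_n))\ge I_1(Y_n)-1=\alpha n-o(n)$. So it suffices to obtain a contradiction from $\alpha<2\chi$.

Fix a large integer $K$ and put $b=2^K$, $r_j=Kb^{-j}$. Write $Y=Y_n$ with $n$ large, and let $W_j$ be the square of the grid $b^{-j}\Z^2$ containing $Y$. For $J=\lceil Ln/\log b\rceil+1$, separation implies that $W_J$ determines the word defining $Y$, so $H(W_J)=nh(p)$. By \eqref{eq:trivial},
\begin{equation}\label{eq:excess}
\sum_{j=0}^{J-1}H(W_{j+1}|W_j)\ge(h(p)-2\chi)n-O(1).
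\end{equation}

Fix $j$, let $Y'$ be a conditionally independent copy of $Y$ given $W_j$, and put $\pi_j=\PP(|Y-Y'|\ge r_{j+1})$. Knowing $W_j$ and $Y'$, we can specify $W_{j+1}$ by first saying whether $|Y-Y'|<r_{j+1}$. This leaves at most $(2K+1)^2$ possibilities if the answer is yes, and at most $b^2$ if it is no. As in Fano's inequality, it follows that
\begin{equation}\label{eq:Fano}
H(W_{j+1}|W_j)=H(W_{j+1}|W_j,Y')\le\log(18K^2)+2\pi_j\log b .
\end{equation}
On the other hand, (a), followed by Lemma \ref{lem:info} and (b) for the conditional laws, gives
\[
I_{r_{j+1}}(Y)-I_{r_j}(Y)\ge I_{r_{j+1}}(Y|W_j)-I_{r_j}(Y|W_j)\ge c\pi_j-K^{-2}.
\]
The sum of the left side over $0\le j<J$ is $I_{r_J}(Y_n)-I_K(Y_n)$, which is $o(n)$ by (c). Hence $\sum_{j<J}\pi_j\le J/(cK^2)+o(n)$. We combine this with \eqref{eq:excess} and \eqref{eq:Fano}, divide by $n$ and let $n\to\infty$, to get
\[
h(p)-2\chi\le\frac{L\log(18K^2)}{K\log2}+\frac{2L}{cK^2}.
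\]
The left side is positive and $c,L$ do not depend on $K$, so this fails for large $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:info}]
For $v\in\C$ write $\partial_vf=\langle v,\nabla f\rangle$. We use repeatedly that convolution with a probability measure does not increase $L^1$ norms. In particular, $\|\nabla f_r\|_1$ and $\|f_r(\cdot-v)-f_r\|_1$ are non-increasing in $r$.

\emph{Step 1: the gradient is large at every scale.} Put $V=t(\nabla f_t/f_t)(Z+tG)$. Differentiating the Gaussian kernel shows that $V=-\EE[G\,|\,Z+tG]$, so $\EE|V|^3\le\EE|G|^3<4$. By \eqref{eq:deBruijn} and Cauchy--Schwarz,
\[
tF'(t)=\EE|V|^2\le\bigl(\EE|V|^3\,\EE|V|\bigr)^{1/2}\le2\bigl(t\|\nabla f_t\|_1\bigr)^{1/2}.
\]
Every interval $[r,r/\rho^2]$ contains an interval $[\rho^{j+1},\rho^j]$, across which $F$ increases by at least $2\chi-\alpha$, by \eqref{eq:dj}. So it contains a point $t$ with $tF'(t)\ge2-\alpha/\chi$. Therefore
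\begin{equation}\label{eq:grad}
r\|\nabla f_r\|_1\ge\rho^2t\|\nabla f_t\|_1\ge\tfrac14\rho^2(2-\alpha/\chi)^2>0\qquad\text{for all }r>0.
\end{equation}

\emph{Step 2: it is large in every direction.} With $G'$ an independent copy of $G$, the variable $Z+rG$ has the law of
\[
\lam(Z+rG)+X_{-1}+r\sqrt{1-\rho^2}\,G'.
\]
So $f_r$ is the convolution of $\rho^{-2}f_r(\cdot/\lam)$ with a probability measure, whence $\|\partial_{\lam v}f_r\|_1\le\|\partial_vf_r\|_1$. As $(\Im\lam)\,iv=\lam v-(\Re\lam)v$, we obtain $|\Im\lam|\,\|\partial_{iv}f_r\|_1\le2\|\partial_vf_r\|_1$. Now $\Im\lam\ne0$ and $|v||\nabla f_r|\le|\partial_vf_r|+|\partial_{iv}f_r|$, so \eqref{eq:grad} yields $\kappa\in(0,1)$ such that
\[
\|\partial_vf_r\|_1\ge2\kappa|v|/r\qquad\text{for all }v\in\C,\ r>0 .
\]

\emph{Step 3: translates are far apart.} Let $|v|\ge r$ and $t=|v|/\kappa\ge r$. The bound $\|\partial_v^2f_t\|_1\le2|v|^2/t^2$ holds because it holds for the density of $tG$. By Taylor's formula,
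\[
\|f_r(\cdot-v)-f_r\|_1\ge\|f_t(\cdot-v)-f_t\|_1\ge\|\partial_vf_t\|_1-\tfrac12\|\partial_v^2f_t\|_1\ge2\kappa^2-\kappa^2=\kappa^2 .
\]

Finally, let $g$ be the density of $Y+Z+rG$, and let $g_y=f_r(\cdot-y)$ be its conditional density given $Y=y$. By Pinsker's inequality and the triangle inequality,
\[
I_r(Y)=\EE\int g_Y\log\frac{g_Y}{g}\ge\frac12\EE\|g_Y-g\|_1^2\ge\frac18\EE\|g_Y-g_{Y'}\|_1^2\ge\frac{\kappa^4}{8}\,\PP(|Y-Y'|\ge r).\qedhere
\]
\end{proof}

\subsection{From entropy to $L^q$ densities}\label{subsec:Lq}

\begin{prop}\label{prop:Lq}
Let $\lam,\bba,p$ be as in Proposition \ref{prop:entropy}, let $\mu=\nu_{\lam,\bba}^p$, and let $\eta$ be a probability measure with power Fourier decay. Then $\mu*\eta$ has a density in $L^q$ for some $q>1$.
\end{prop}

\begin{proof}
Let $\gamma\in(0,1]$ be a decay exponent for $\eta$. Let $B=B(0,R)$ be the closed disk of radius $R=1+\max_i|a_i|/(1-\rho)$. Since $\lam B+a_i\subset B$, the operator
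\[
Tg(z)=\rho^{-2}\sum_ip_i\,g\bigl((z-a_i)/\lam\bigr)
\]
acts on $L^q(B)$, where functions are extended by zero. If $\theta_n$ is the law of $Y_n$, then $T^ng(z)=\rho^{-2n}(\theta_n*g)(z/\lam^n)$. Whenever $g(z-y)\ne0$ we have $y\in B(z,R)\subset B(y,2R)$, so H\"older's inequality gives
\[
|\theta_n*g(z)|^q\le\int\theta_n(B(y,2R))^{q-1}|g(z-y)|^q\,d\theta_n(y).
\]
Integrating in $z$, we find
\begin{equation}\label{eq:norm}
\|T^ng\|_q^q\le\EE\bigl[D_n^{q-1}\bigr]\,\|g\|_q^q,\qquad\text{where}\quad D_n=\rho^{-2n}\theta_n(B(Y_n,2R)).
\end{equation}
The ratio $\theta_n(B(Y_n,2R))/\theta_n(Q(Y_n))$ has expectation $O_R(1)$, because the $2R$-neighbourhoods of the unit squares have bounded overlap. By Jensen's inequality and Proposition \ref{prop:entropy},
\[
\EE\log D_n\le2\chi n-H(Q(Y_n))+O(1)=o(n).
\]
Fix $n$ with $\EE\log D_n<\gamma\chi n$. Comparing derivatives at $q=1$, we find $q\in(1,2)$ with $\EE[D_n^{q-1}]\le e^{\gamma\chi n(q-1)}$. Put $r=\rho^n$ and $\beta=\gamma(1-1/q)$. By \eqref{eq:norm}, $T^n$ has norm at most $r^{-\beta}$ on $L^q(B)$. If $\varphi_j$ is the uniform probability density on $B(0,r^j)$, then $\mu*\varphi_0\in L^q(B)$ and $\mu*\varphi_j=T^{nj}(\mu*\varphi_0)$. Thus
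\begin{equation}\label{eq:growth}
\|\mu*\varphi_j\|_q=O(r^{-\beta j}).
\end{equation}

Let $\psi_j=\eta*(\varphi_{j+1}-\varphi_j)$. Then $|\widehat{\psi_j}(\xi)|\le C|\xi|^{-\gamma}\min(1,r^j|\xi|)\le Cr^{\gamma j}$. So convolution with $\psi_j$ has norm at most $Cr^{\gamma j}$ on $L^2(\C)$, and at most $2$ on $L^1(\C)$. By the Riesz--Thorin theorem, its norm on $L^q(\C)$ is at most $2^{2/q-1}(Cr^{\gamma j})^{2-2/q}=O(r^{2\beta j})$. The densities $g_j=\mu*\eta*\varphi_j*\varphi_j$ satisfy
\[
g_{j+1}-g_j=\psi_j*\bigl(\mu*\varphi_{j+1}+\mu*\varphi_j\bigr),
\]
so \eqref{eq:growth} gives $\|g_{j+1}-g_j\|_q=O(r^{\beta j})$. Hence $g_j$ converges in $L^q$. It also converges weakly to $\mu*\eta$, so the limit is the required density.
\end{proof}

\subsection{Proof of the main result}

It remains to split the series, as in \cite{Shmerkin14}.

\begin{cor}\label{cor:criterion}
Let $\lam\in\DmR$, let $(\lam,\bba)$ be separated, and let $s(\lam,p)>2$. Suppose that $\nu_{\lam^k,\bba}^p$ has power Fourier decay for every $k\ge2$ with $\lam^k\notin\R$. Then $\nu_{\lam,\bba}^p$ has a density in $L^q$ for some $q>1$.
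\end{cor}

\begin{proof}
Two consecutive powers of $\lam$ cannot both be real, so we can choose $k\ge2$ with $\lam^k\notin\R$ and $(1-1/k)s(\lam,p)>2$. Then $\nu_{\lam,\bba}^p=\mu*\nu_{\lam^k,\bba}^p$, where $\mu$ is the law of $\sum_{n\ge0,\,k\nmid n}\lam^nX_n$. The measure $\mu$ is self-similar, with ratio $\lam^k$, digits
\[
b_i=\sum_{j=1}^{k-1}\lam^ja_{i_j},\qquad i\in\Lambda^{k-1},
\]
and product weights. Its similarity dimension is $(1-1/k)s(\lam,p)>2$. Inserting a fixed symbol at the positions divisible by $k$ shows that $\Delta_n(\lam^k,\bbb)\ge\Delta_{kn}(\lam,\bba)$, so $(\lam^k,\bbb)$ is separated. Now apply Proposition \ref{prop:Lq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SSM}]
Let $E',E''\subset\DmR$ be the exceptional sets of Proposition \ref{prop:sep} and Theorem \ref{thm:decay}, and put
\[
E=E'\cup\bigcup_{k\ge2}\{\lam:\ \lam^k\in E''\}.
\]
The maps $\lam\mapsto\lam^k$ are locally bi-Lipschitz away from $0$, so $\dim_HE=0$. Corollary \ref{cor:criterion} applies to every $\lam\in\D\setminus(\R\cup E)$ and every $p$ with $s(\lam,p)>2$. For the statement about $A_{\lam,\bba}$, take $p$ uniform.
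\end{proof}

\section{Further results}

\subsection{Convolutions of similar copies}\label{subsec:conv}

Corollary \ref{cor:criterion} also gives the convolution theorem of \cite{SS}. Write $S_u\nu$ for the image of $\nu$ under $z\mapsto uz$.

\begin{thm}[{\cite{SS}}]
Let $\lam\in\DmR$, and assume the open set condition for the maps $z\mapsto\lam z+a_i$. For all $u\in\C$ outside a set of Hausdorff dimension zero, and all $p\in\PP_\Lambda$ with $s(\lam,p)>1$, the measure $\nu_{\lam,\bba}^p*S_u\nu_{\lam,\bba}^p$ has a density in $L^q$ for some $q>1$.
\end{thm}

\begin{proof}
This measure is $\nu_{\lam,\bbb}^{p\times p}$ with $b_{ij}=a_i+ua_j$, and its similarity dimension is $2s(\lam,p)>2$. We check the other two hypotheses of Corollary \ref{cor:criterion}, for $u$ in a disk $|u|\le R$ with $R\ge1$.

Distinct words of length $n$ send the open set to disjoint translates of one set, which contains a disk of radius $c|\lam|^n$. Hence the $a_i$ are distinct and $|P(\lam)|\ge c|\lam|^n$ for all $P\in\Qk_n$. Fix $\eps\in(0,1)$. Then $\Delta_n(\lam,\bbb)\ge c|\lam|^n\eps^n$, unless $u$ is within $\eps^n$ of one of the at most $m^{4n}$ points $-P_1(\lam)/P_2(\lam)$, with $P_1\in\Qk_n\cup\{0\}$ and $P_2\in\Qk_n$. By \eqref{eq:cover} with $\eps\to0$, the pair $(\lam,\bbb)$ is separated outside a zero-dimensional set of $u$.

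Next, fix a non-real power $\zeta=\lam^k$ and choose $\tau$ with $\zeta\in\Omega_\tau$. By \eqref{eq:FT}, the measure $\nu_{\zeta,\bbb}^{p\times p}=\nu_{\zeta,\bba}^p*S_u\nu_{\zeta,\bba}^p$ has power Fourier decay for every $p$, unless
\[
\Phi(\zeta,w)+\Phi(\zeta,uw)=o(\log|w|)
\]
along a sequence $w\to\infty$. In that case, let $N$ be the least integer with $2MR|\zeta^Nw|<1$. For any fixed $\delta$, the codes of $(\zeta,w)$ and $(\zeta,uw)$ eventually lie in $\Ck_N$, as in Section \ref{sec:decay}. If $(u',w')$ gives the same two codes, then Lemma \ref{lem:code} for $n=0,1$ shows that $w-w'$ and $uw-u'w'$ are $O(1)$, since $\zeta\notin\R$. So $|u-u'|=O(1/|w|)=O(|\zeta|^N)$. There are at most $(\#\Ck_N)^2$ pairs of codes, and \eqref{eq:cover} and \eqref{eq:count} with $\delta\to0$ show that these $u$ form a set of dimension zero. Take the union over $k$.
\end{proof}

\subsection{Dependence of the exponent on the weights}\label{subsec:exponent}

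If $\nu_{\lam,\bba}^p$ has a density $g\in L^q$, then $g=Tg$. The inequality $(\sum x_i)^q\ge\sum x_i^q$ for $x_i\ge0$ then forces
\[
\sum_ip_i^q\le|\lam|^{2(q-1)}.
\]
Take $m=2$ and $\lam\in U$, and let $p^*$ satisfy $s(\lam,p^*)=2$. This vector is not uniform, so Jensen's inequality gives $\sum_i(p^*_i)^q>e^{-(q-1)h(p^*)}=|\lam|^{2(q-1)}$ for every $q>1$. For fixed $q$, the strict inequality persists for nearby $p$, including some with $s(\lam,p)>2$. Thus no single exponent in Theorem \ref{thm:SSM} serves all supercritical weights.

\end{document}
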